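\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bv}{\bar v}
\newcommand{\bu}{\bar u}
\newcommand{\bU}{\overline U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\title[A short stability proof for the inflow problem]{A Short Proof of Convergence to Boundary Layer, Rarefaction and Shock for the Inflow Problem of the 1D Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76N06}
\keywords{inflow problem; barotropic Navier--Stokes equations; viscous shock; pointwise shift; asymptotic behavior}

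\begin{document}

\begin{abstract}
Han, Kang, Kim, Kim and Oh proved that the superposition of a large degenerate boundary layer, a weak rarefaction and a weak viscous shock is asymptotically stable for the inflow problem of the barotropic Navier--Stokes equations. We give a short, self-contained proof of their theorem. We shift the shock according to the value of the velocity perturbation at a single point, the center of the shock. The shock terms of the energy identity then reduce to one quadratic form in three variables, and the Cauchy--Schwarz inequality takes the place of the sharp weighted Poincar\'e inequality. The proof also removes the hypothesis that the shock starts far from the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a viscous barotropic gas that enters a half-line with prescribed density and velocity. In Lagrangian mass coordinates and with unit viscosity, the specific volume $v$ and the velocity $u$ solve the following problem for $U=(v,u)$ (see \cite{MN01}):
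\begin{equation}\label{NS}
\begin{aligned}
&v_t-u_x=0,\qquad u_t+p(v)_x=\Big(\frac{u_x}{v}\Big)_x,\qquad t>0,\quad x\in I_t:=(-st,\infty),\\
&U(t,-st)=U_-,\qquad U(t,+\infty)=U_+,\qquad U(0,\cdot)=U_0 .
\end{aligned}
\end{equation}
Here $p(v)=v^{-\gamma}$ with $\gamma>1$, the components $v_-,u_-$ of $U_-$ are positive, and $s:=u_-/v_-$. We write $\xi:=x+st$ for the distance to the boundary, and
\[
f(v|\bv):=f(v)-f(\bv)-f'(\bv)(v-\bv)
\]
for the relative quantity of a function $f$.

We assume that $U_-$ is subsonic, that is, $s^2<-p'(v_-)$. The ray $u=sv$ then meets the transonic curve at the state $U_*=(v_*,sv_*)$ given by $-p'(v_*)=s^2$, and $v_*>v_-$. The \emph{degenerate boundary layer} $U^{BL}(\xi)$ is the solution of the two equations in \eqref{NS} that depends only on $\xi$ and joins $U_-$ to $U_*$. After one integration it is given by
\begin{equation}\label{BL}
u^{BL}=sv^{BL},\qquad s\,(v^{BL})'=v^{BL}\,p(v^{BL}|v_*),\qquad v^{BL}(0)=v_- .
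\end{equation}

Next, let $\lambda_1(v):=-\sqrt{-p'(v)}$, so that $\lambda_1(v_*)=-s$. Let $U^*$ lie on the 1-rarefaction curve
\[
R_1(U_*):=\Big\{(v,u)\ \Big|\ v\ge v_*,\ u=u_*-\int_{v_*}^{v}\lambda_1\Big\}.
\]
On $I_t$, the \emph{rarefaction wave} $U^r(x/t)$ is the point of this curve with $\lambda_1(v^r)=\min\{x/t,\lambda_1(v^*)\}$. Its smooth approximation $U^R(t,x)$, taken from \cite{MN01}, is the point with $\lambda_1(v^R)=w$, where
\begin{equation}\label{Burgers}
w_t+ww_x=0,\qquad w(0,x)=w_0(x):=-s+d\tanh x,\qquad d:=\lambda_1(v^*)+s .
\end{equation}
It solves the Euler equations $v_t-u_x=0$, $u_t+p(v)_x=0$.

Finally, let $U_+$ lie on the 2-shock curve $S_2(U^*)$. This means that $v_+>v^*$ and $u_+=u^*-\sigma(v_+-v^*)$, where $\sigma>0$ and $\sigma^2=(p(v^*)-p(v_+))/(v_+-v^*)$. The \emph{viscous shock} $U^S(x-\sigma t)$ is the traveling wave from $U^*$ to $U_+$. Its centered profile is given by
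\begin{equation}\label{shock}
u^S=u^*-\sigma(v^S-v^*),\qquad \sigma(v^S)'=v^S\big[p(v^*)-p(v^S)-\sigma^2(v^S-v^*)\big],\qquad v^S(0)=\frac{v^*+v_+}{2}.
\end{equation}

For a constant $\beta$ and a shift $X(t)$, the superposition of the three waves is
\begin{equation}\label{Ubar}
\bU(t,x):=U^{BL}(\xi)+U^R(t,x)+U^S(x-Z(t))-U_*-U^*,\qquad Z(t):=\sigma t+X(t)+\beta .
\end{equation}

\subsection{Main result}
Continuity in time of a function with values in $H^1(I_t)$ is always understood in the variables $(t,\xi)$.

\begin{theorem}\label{main}
For every subsonic $U_-$ there are $\delta_0,\e_0>0$, depending only on $U_-$ and $\gamma$, with the following property. Let $U^*\in R_1(U_*)$ and $U_+\in S_2(U^*)$ satisfy $|U_*-U^*|+|U^*-U_+|<\delta_0$, and let $\beta\ge0$. Suppose that $U_0(0)=U_-$ and
\begin{equation}\label{data}
\|U_0-U^*-(U^{BL}-U_*)\|_{L^2(0,\beta)}+\|U_0-U_+-(U^{BL}-U_*)\|_{L^2(\beta,\infty)}+\|(U_0-U^{BL})_x\|_{L^2(\R_+)}<\e_0 .
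\end{equation}
Then \eqref{NS} has a unique global solution $U$, and there is a Lipschitz shift $X\in C^1([0,\infty))$ such that
\[
U-\bU\in C([0,\infty);H^1(I_t)),\qquad (u-\bu)_{xx}\in L^2(0,\infty;L^2(I_t)).
\]
Moreover, as $t\to\infty$, we have $\dot X(t)\to0$ and
\[
\sup_{x\in I_t}\Big|U(t,x)-\Big(U^{BL}(x+st)+U^r\Big(\frac xt\Big)+U^S(x-\sigma t-X(t)-\beta)-U_*-U^*\Big)\Big|\to0 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $\beta$ large in terms of the shock strength, this is Theorem 1.1 of Han, Kang, Kim, Kim and Oh \cite{HKKKO}, where $\sigma_-=-s$. Here every $\beta\ge0$ is allowed. As in \cite{HKKKO}, the boundary layer may be arbitrarily large, and $\delta_0$ and $\e_0$ may be decreased independently.
\item The compatibility condition $U_0(0)=U_-$ is implicit in \cite{HKKKO}. It is forced by the boundary condition and continuity in $H^1$ at $t=0$.
\item The choice $U^*=U_*$ gives the superposition of the boundary layer and the shock alone.
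\end{enumerate}
\end{remark}

\subsection{Related results}
Matsumura \cite{M01} classified the asymptotic patterns of the inflow problem. For subsonic boundary data, Matsumura and Nishihara \cite{MN01} treated the patterns made of boundary layers and rarefactions. Huang, Matsumura and Shi \cite{HMS03} treated a shock, alone or with a non-degenerate layer, by the anti-derivative method. The two remaining patterns, which contain both a degenerate layer and a shock, were settled in \cite{HKKKO}.

The proof in \cite{HKKKO} uses the method of $a$-contraction with shifts of Kang and Vasseur \cite{KV21}. Kang, Vasseur and Wang \cite{KVW23} applied this method to composite waves, and Huang, Kang, Kim and Lee \cite{HKKL} brought it to the half-line. Han, Kang and Lee \cite{HKL} gave a version for a single shock that avoids the effective velocity. More recently, Kwon, Meng and Vasseur \cite{KMV} gave a streamlined account for a single shock of a general system with positive definite viscosity. Huang, Kang, Lee and Oh \cite{HKLO} treated the inflow problem for heat-conducting gases, with a small layer and a shock far from the boundary.

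In these applications, the speed of the shift is a weighted average of the perturbation. The main estimate then comes from the sharp inequality
\begin{equation}\label{KV}
\int_0^1\Big|f-\int_0^1f\Big|^2dy\le\frac12\int_0^1y(1-y)|f'|^2dy
\end{equation}
of \cite{KV21}, after the shock profile has been taken as the independent variable.

\subsection{Ideas of proof}
We keep the weighted relative entropy, but we change the shift. Let $(\phi,\psi)=U-\bU$, and let $\psi_0(t)=\psi(t,Z(t))$ be the velocity perturbation at the center of the shock. We set
\[
\dot X=\frac{\kappa}{s}\,\psi_0,\qquad \kappa:=\frac{p''(v_*)}{2s}.
\]
In the direction $s\phi=-\psi$ of the shock, the compression and the shift together contribute the density
\[
\kappa v^S_x\,(\psi^2-2\psi_0\psi)=\kappa v^S_x\,\big[(\psi-\psi_0)^2-\psi_0^2\big]
\]
to the energy identity. The weight controls the transversal direction. Since $\psi-\psi_0$ vanishes at the center, we have $|\psi-\psi_0|^2\le|x-Z|\,\big|\int_Z^x\psi_x^2\big|$. This crude bound costs a fraction $\ln2$ of the viscous dissipation. A boundary layer of any size costs about $\frac14$ of it, and the estimate closes because
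\[
\ln 2+\tfrac14<1 .
\]
Thus \eqref{KV} is not needed. No average of the perturbation appears either, so the shock terms can be bounded pointwise. The decomposition of the shift functional and the maximization in the pressure in \cite{HKKKO} are replaced by a single expansion at the transonic state.

Two further observations shorten the proof. First, the degeneracy $u^{BL}_x\asymp(v_*-v^{BL})^2$ absorbs pointwise the errors that the large layer causes in this expansion. Second, all wave interactions and boundary values are bounded by one function $\omega(t)$, whose $L^{4/3}$ norm is small whatever $\beta$ is. The whole a priori estimate becomes one differential inequality.

Several ingredients are borrowed. A monotone weight that damps transversal waves goes back to Goodman \cite{G86}. We use it as in \cite{KV21,KVW23}, with a fixed large slope as in \cite{KMV}. For inviscid shocks, shifts driven by the values of the solution at the shock are due to Leger \cite{L11}. The Cauchy--Schwarz bound above is a standard tool for boundary layers, where it is based at the boundary \cite{KNZ}. The treatment of the large layer and the interpolation that produces the power $4/3$ follow \cite{MN01,HKKKO}, and the estimate of $\phi_x$ uses the identity of Kanel' \cite{K68}. We have not seen the pointwise shift used in place of \eqref{KV}. No estimate from these papers is assumed below.

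Section \ref{sec2} derives the properties of the three waves. Section \ref{sec3} states the a priori estimate and deduces Theorem \ref{main}. Sections \ref{sec4} and \ref{sec5} prove the a priori estimate, and Appendix \ref{app} recalls the local theory.

\section{Preliminaries}\label{sec2}

The positive constants $c$, $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $U_-$ and $\gamma$. Norms and integrals in $x$ are taken over $I_t$ unless stated otherwise, and $\|\cdot\|$ is the $L^2$ norm. We will often use $\|f\|_{L^\infty}^2\le2\|f\|\|f_x\|$.

We put $\delta:=v_+-v_*$ and assume that it is small. Then $\sigma=s+O(\delta)$ and $0\le d\le C\delta$. We also put
\begin{equation}\label{omega}
r(t):=\frac{\delta}{1+\delta t},\qquad \omega(t):=\frac{\delta}{(1+\delta t)^{4/5}},\qquad\text{so that}\qquad r\le\omega\le1,\quad \int_0^\infty\omega^{4/3}dt=15\,\delta^{1/3}.
\end{equation}

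\subsection{Boundary layer solution}

\begin{lemma}\label{lemBL}
The function $A:=v_*-v^{BL}$ is positive, and
\[
u^{BL}_x=-sA_x\asymp A^2,\qquad A\le\frac{C}{1+\xi},\qquad |U^{BL}_{xx}|\le Cu^{BL}_x,\qquad u^{BL}_x\le(v^{BL})^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
For $v_-\le v\le v_*$ we have $p(v|v_*)\asymp(v_*-v)^2$. Hence \eqref{BL} gives $A>0$, the first claim, and $(1/A)_x\ge c$, which implies the second. Differentiating \eqref{BL} gives the third. The last follows from $p(v|v_*)=p(v)-p(v_*)-s^2(v_*-v)\le p(v)$.
\end{proof}

\subsection{Rarefaction wave}

\begin{lemma}\label{lemR}
On $I_t$, the function $R:=v^R-v_*$ is nondecreasing in $x$, and it vanishes at $\xi=0$. Moreover:
\begin{enumerate}
\item $u^R_x\asymp R_x\asymp w_x$ and $|U^R_{xx}|\le C(w_x^2+|w_{xx}|)\le CR_x\le C(v^*-v^R)$;
\item $R_x+\dfrac{R}{1+\xi}\le C\min\Big\{r,\dfrac{\delta}{1+\xi}\Big\}$ and $\big\|w_x^2+|w_{xx}|\big\|_{L^1\cap L^\infty}\le Cr$;
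\item $v^*-v^R\le C\delta e^{-2x-st}$ for $x\ge0$;
\item $\|U^R-U^r\|_{L^\infty}\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w=w_0(y)$, where $x=y+tw_0(y)$, that is, $\xi=y+td\tanh y$. So the half-line $\xi\ge0$ corresponds to $y\ge0$, and $w=-s$ at $\xi=0$. For $y\ge0$,
\[
w_x=\frac{w_0'}{1+tw_0'},\qquad w_{xx}=\frac{w_0''}{(1+tw_0')^3},\qquad 0\le-w_0''\le2w_0'\le4\big(\lambda_1(v^*)-w\big)\le8de^{-2y}.
\]
This gives (1). It also gives (3), because $y=x-tw\ge x+st/2$.

The function $w$ is concave on $I_t$, with slope $d/(1+dt)\le Cr$ at $\xi=0$. Hence $w_x\le Cr$, $\|w_{xx}\|_{L^1}\le Cr$, and $\xi w_x\le w+s\le\min\{d,Cr\xi\}$. These bounds give (2).

Finally, $0\le\lambda_1(v^r)-w=\min\{y/t,\lambda_1(v^*)-w\}\le\min\{y/t,2de^{-2y}\}$, which tends to zero uniformly in $y\ge0$.
\end{proof}

\subsection{Viscous shock wave}
The bracket in \eqref{shock} is the difference between the chord of $p$ over $[v^*,v_+]$ and $p$ itself. It therefore equals $\frac12p''(\theta)(v^S-v^*)(v_+-v^S)$ for some $\theta\in[v^*,v_+]$, and
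\begin{equation}\label{logistic}
(v^S)'=\big(\kappa v_*+O(\delta)\big)(v^S-v^*)(v_+-v^S),\qquad \kappa=\frac{p''(v_*)}{2s}.
\end{equation}

\begin{lemma}\label{lemS}
We have $0<(v^S)'\le C\min\{\delta^2,v^S-v^*\}$ and $|(v^S)''|\le C(v^S)'$. For $\zeta\ge0$,
\[
\big(v^S(-\zeta)-v^*\big)+\big(v_+-v^S(\zeta)\big)\le\frac{C\delta}{1+\delta\zeta}.
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{logistic} and from differentiating \eqref{shock}. On the negative axis, $S:=v^S-v^*$ satisfies $S\le v_+-v^S$, so $S'\ge cS^2$. Hence $1/S(-\zeta)\ge2/\delta+c\zeta$. The positive axis is treated in the same way.
\end{proof}

\subsection{An elementary inequality}

\begin{lemma}\label{lemlog}
Let $J$ be an interval whose closure contains $0$, and let $f\in H^1(J)$. Then
\[
\kappa\int_J(v^S)'\,|f-f(0)|^2d\zeta\le\frac{\ln2+C\delta}{v_*}\int_J|f'|^2d\zeta .
\]
\end{lemma}

\begin{proof}
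For $\zeta>0$, the Cauchy--Schwarz inequality gives $|f(\zeta)-f(0)|^2\le\zeta\int_{J\cap\R_+}|f'|^2$. By \eqref{logistic},
\[
\int_0^\infty\zeta\,(v^S)'d\zeta=\int_0^\infty(v_+-v^S)\,d\zeta=\frac{1+O(\delta)}{\kappa v_*}\int_{(v^*+v_+)/2}^{v_+}\frac{dv}{v-v^*}=\frac{\ln2+O(\delta)}{\kappa v_*}.
\]
The same computation bounds the part $\zeta<0$ in terms of $\int_{J\cap\R_-}|f'|^2$. Add the two bounds.
\end{proof}

\section{A priori estimate and proof of Theorem \ref{main}}\label{sec3}

\subsection{Local existence}
The following classical fact is proved in Appendix \ref{app}. Uniqueness in Theorem \ref{main} refers to this class of solutions.

\begin{proposition}\label{local}
Suppose that $U_0(0)=U_-$, $\|U_0-U_+\|_{H^1}\le M$ and $v_0\ge1/M$. Then there is $T=T(M,U_\pm,\gamma)>0$ such that \eqref{NS} has a unique solution with
\[
U-U_+\in C([0,T];H^1),\qquad u_t,\,u_{xx}\in L^2(0,T;L^2),\qquad \inf v>0 .
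\]
\end{proposition}

By Section \ref{sec2}, $\bU-U_+$ belongs to $C([0,T];H^1)$ for every continuous shift $X$.

\subsection{Construction of shift}
Given a solution on $[0,T]$, we define $X$ by
\begin{equation}\label{shift}
\dot X(t)=\frac\kappa s\,(u-\bu)(t,Z(t)),\qquad X(0)=0 .
\end{equation}
In terms of the center $Z$, this is the ordinary differential equation
\[
\dot Z=\sigma+\frac\kappa s\big[h(t,Z)+u^*-u^S(0)\big],\qquad Z(0)=\beta,\qquad h:=u-u^{BL}-u^R+u_* .
\]
The function $h$ does not depend on $X$. It vanishes at $x=-st$, and we extend it by zero to $x<-st$. It is then bounded and continuous, and $\|h_x(t)\|_{L^\infty}\in L^2(0,T)$. So there is a unique solution $Z\in C^1([0,T])$. Since $\dot Z>0$ whenever $Z\le-st$, the center never leaves $\overline{I_t}$.

\subsection{A priori estimate}
Let $W=(\phi,\psi):=U-\bU$.

\begin{proposition}\label{apriori}
There are $\delta_1,\e_1>0$ and $C_0\ge1$, depending only on $U_-$ and $\gamma$, with the following property. Let $\delta\le\delta_1$ and $\beta\ge0$. Let $U$ be a solution on $[0,T]$ in the class of Proposition \ref{local}, and let $X$ be given by \eqref{shift}. If $\|W(t)\|_{H^1}\le\e_1$ on $[0,T]$, then $v\ge v_-/2$ and, for $t\le T$,
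\begin{equation}\label{est}
\|W(t)\|_{H^1}^2+\int_0^t\big(\|W_x\|^2+\|W_t\|^2+\|\psi_{xx}\|^2\big)dt'\le C_0\big(\|W(0)\|_{H^1}^2+\delta^{1/3}\big).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
$\bullet$ (Global existence) Lemma \ref{lemR} gives $\|U^R(0)-U^*\|_{H^1}\le C\delta$. By Lemma \ref{lemS}, the three quantities
\[
\|U^S-U^*\|_{L^2(\R_-)},\qquad \|U^S-U_+\|_{L^2(\R_+)},\qquad \|(U^S)'\|_{L^2(\R)}
\]
are at most $C\delta^{1/2}$. Hence \eqref{data} implies $\|W(0)\|_{H^1}\le\e_0+C\delta^{1/2}$. Since $\delta<\delta_0$, we can fix $\delta_0\le\delta_1$ and $\e_0$ so small that the right-hand side of \eqref{est} is at most $\e_1^2/4$.

Consider the maximal solution given by Proposition \ref{local}. As long as $\|W\|_{H^1}\le\e_1$, estimate \eqref{est} improves this bound to $\e_1/2$. By continuity, it therefore holds throughout the interval of existence. In particular $v\ge v_-/2$ and $|\dot X|\le C\e_1$, so $\|U-U_+\|_{H^1}$ is bounded on bounded time intervals. Thus the solution is global, $X$ is Lipschitz, and \eqref{est} holds for all $t$. This proves the regularity statements.

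$\bullet$ (Asymptotic behavior) Let $\widehat W(t,\xi):=W(t,\xi-st)$. By \eqref{est}, $\widehat W$ is bounded in $H^1$, and $\widehat W_t=W_t-sW_x$ belongs to $L^2(0,\infty;L^2)$. Hence
\[
\|\widehat W(t)-\widehat W(t')\|_{L^\infty}^2\le C\|\widehat W(t)-\widehat W(t')\|\le C|t-t'|^{1/2}.
\]
So $\|W(t)\|_{L^\infty}^4$ is uniformly continuous. It is also integrable, being at most $C\|W_x\|^2$. Therefore it tends to zero. Lemma \ref{lemR}(4) and \eqref{shift} now give the two limits in the theorem. \qed

\subsection{Notation}
In Sections \ref{sec4} and \ref{sec5} we work under the hypotheses of Proposition \ref{apriori}, with $\delta_1$ and $\e_1$ small. The shock profile is evaluated at $x-Z(t)$. We set
\[
S:=v^S-v^*,\qquad m:=v^S_x>0,\qquad g:=u^{BL}_x+u^R_x>0,\qquad\text{so that}\qquad \bu_x=g-\sigma m .
\]
We also set
\[
\pi:=p(v)-p(\bv),\qquad \tau:=\frac{u_x}{v}-\frac{\bu_x}{\bv}=\frac{\psi_x}{v}-\frac{\bu_x\phi}{v\bv},\qquad \psi_0:=\psi(t,Z(t)),\qquad q:=\|\psi_x\|_{L^\infty}.
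\]
Since $\bv=v^{BL}+R+S$ and $|W|\le\e_1$, we have $v_-\le\bv\le v_*+\delta$ and $v\ge v_-/2$. Since $|\dot X|\le C\e_1$, we have $Z\ge st/2$. Lemma \ref{lemS} then gives
\begin{equation}\label{tail}
S+m\le Cr\qquad\text{for }x\le0 .
\end{equation}

On the boundary, $W=(-S,\sigma S)$. The derivative along the boundary is $\partial_t-s\partial_x$, and $S_t-sS_x=-(\sigma+\dot X+s)m$. Therefore
\begin{equation}\label{bdry}
|W|+|W_t-sW_x|\le Cr\qquad\text{at }\xi=0 .
\end{equation}
We integrate local identities by the rule
\begin{equation}\label{rule}
\frac{d}{dt}\int f_1\,dx=\int\big((f_1)_t+(f_2)_x\big)dx+(sf_1+f_2)\big|_{\xi=0}.
\end{equation}

\section{$L^2$-perturbation estimate}\label{sec4}

Subtracting the equations of the three waves from \eqref{NS}, we obtain
\begin{equation}\label{pert}
\phi_t-\psi_x=\dot Xm,\qquad \psi_t+\pi_x=\tau_x-\sigma\dot Xm-F,
\end{equation}
where
\[
F:=\sum_{i=BL,R,S}\big(p'(\bv)-p'(v^i)\big)v^i_x-\sum_{i=BL,S}\Big(u^i_x\Big(\frac1{\bv}-\frac1{v^i}\Big)\Big)_x-\Big(\frac{u^R_x}{\bv}\Big)_x .
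\]

\subsection{Wave interaction estimate}

\begin{lemma}\label{lemF}
We have $\|F\|_{L^1}+\|F\|_{L^\infty}\le C\omega$. In particular, $\|F\|\le C\omega$.
\end{lemma}

\begin{proof}
Let $B:=A+v^*-v^R$. It is positive and decreasing, and $|B_x|=|A_x|+R_x\le CB$. We have
\[
\bv-v^{BL}=R+S,\qquad \bv-v^R=S-A,\qquad \bv-v^S=-B .
\]
Each wave satisfies $|u^i_x|+|u^i_{xx}|\le Cv^i_x\le C$. Expanding the derivatives in $F$ therefore gives
\[
|F|\le C\Big(\sum_iv^i_x|\bv-v^i|+\sum_{i\ne j}v^i_xv^j_x+w_x^2+|w_{xx}|\Big).
\]
The products $v^i_xv^j_x$ are bounded using $|A_x|R_x\le CAR_x$ and $|B_x|S_x\le CBS_x$. Hence
\[
|F|\le C\big(|A_x|R+AR_x\big)+C\big(|B_x|S+BS_x\big)+C\big(w_x^2+|w_{xx}|\big).
\]

The last group is bounded in Lemma \ref{lemR}(2). For the first, Lemmas \ref{lemBL} and \ref{lemR}(2) give
\[
|A_x|R+AR_x\le\frac{C}{1+\xi}\min\Big\{r,\frac{\delta}{1+\xi}\Big\}\le\frac{Cr^{4/5}\delta^{1/5}}{(1+\xi)^{6/5}}=\frac{C\omega}{(1+\xi)^{6/5}} .
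\]

For the second group, recall that $B$ and $S$ are positive and monotone, with $|B_x|\le CB$ and $S_x\le CS$. So on any interval $J$, the $L^1$ and $L^\infty$ norms of $|B_x|S+BS_x$ are at most $C\sup_JB\cdot\sup_JS$. On $J=(-st,0)$ we have $B\le C$ and $S\le Cr$ by \eqref{tail}. On $J=(0,\infty)$ we have $S\le\delta$ and $B\le C/(1+t)$ by Lemmas \ref{lemBL} and \ref{lemR}(3). In both cases the product is at most $Cr$.
\end{proof}

\subsection{Relative entropy estimate}
Define
\[
\eta:=\frac{\psi^2}{2}+Q(v|\bv)\asymp|W|^2,\qquad Q(v):=\frac{v^{1-\gamma}}{\gamma-1},\qquad a:=1+\Lambda S,
\]
where $\Lambda$ is a constant, fixed below, that depends only on $U_-$ and $\gamma$. Thus $1\le a\le1+C\delta$. Put
\[
N:=|\phi|+|\psi|+|\psi_0|,\qquad E_0:=\int a\eta\,dx,\qquad G:=\int\big(\psi_x^2+g\phi^2+mN^2\big)dx .
\]

\begin{lemma}\label{lemL2}
We have $\dot E_0+cG\le C\omega\,\big(\|\psi\|_{L^\infty}+q+\omega\big)$.
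\end{lemma}

\begin{proof}
Since $Q'=-p$, we have $Q(v|\bv)_t=-\pi v_t+p'(\bv)\phi\,\bv_t$. Here $v_t=\psi_x+\bu_x$ and $\bv_t=\bu_x-\dot Xm$. Together with \eqref{pert}, this gives
\[
\eta_t+\big(\psi(\pi-\tau)\big)_x=-\psi_x\tau-\bu_x\,p(v|\bv)-\dot Xm\big(\sigma\psi+p'(\bv)\phi\big)-\psi F .
\]
Multiply by $a$, and use $a_x=\Lambda m$, $a_t=-(\sigma+\dot X)\Lambda m$ and $\bu_x=g-\sigma m$. We obtain
\begin{equation}\label{identity}
(a\eta)_t+\big(a\psi(\pi-\tau)\big)_x=-\frac{a\psi_x^2}{v}+ag\Big[\frac{\phi\psi_x}{v\bv}-p(v|\bv)\Big]+m\cS-a\psi F,
\end{equation}
where
\[
\cS:=a\sigma p(v|\bv)-a\dot X\big(\sigma\psi+p'(\bv)\phi\big)-\Lambda(\sigma\eta-\pi\psi)-\Big[\Lambda\dot X\eta+\Lambda\psi\tau+\frac{a\sigma\phi\psi_x}{v\bv}\Big].
\]

\noindent$\bullet$ (The layer and the rarefaction) By Young's inequality,
\[
\frac{g\phi\psi_x}{v\bv}\le0.27\,\frac{\psi_x^2}{v}+\frac{g^2\phi^2}{1.08\,v\bv^2}.
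\]
Lemmas \ref{lemBL} and \ref{lemR} give $g\le(v^{BL})^{1-\gamma}+C\delta$. Both $v$ and $\bv$ equal $v^{BL}+O(\delta+\e_1)$, and $\frac12p''(v)\ge v^{-\gamma-2}$ because $\gamma>1$. Hence
\[
\frac{g\phi^2}{v\bv^2}\le\big(1+C(\delta+\e_1)\big)\,p(v|\bv).
\]
For small $\delta_1$ and $\e_1$ it follows that
\begin{equation}\label{layer}
ag\Big[\frac{\phi\psi_x}{v\bv}-p(v|\bv)\Big]\le0.27\,\frac{a\psi_x^2}{v}-cg\phi^2 .
\end{equation}

\noindent$\bullet$ (The shock: leading part) In the first three terms of $\cS$, replace $a$ by $1$ and $\sigma$ by $s$, and expand $p$ and $Q$ at $v_*$. That is, replace $p'(\bv)$, $\pi$, $p(v|\bv)$ and $Q(v|\bv)$ by $-s^2$, $-s^2\phi$, $\kappa s\phi^2$ and $s^2\phi^2/2$, respectively. With $\dot X=\kappa\psi_0/s$ and $z:=\psi+s\phi$, the result is
\begin{align*}
\cS_0&:=\kappa s^2\phi^2+\kappa\psi_0(s\phi-\psi)-\frac{\Lambda s}{2}z^2\\
&\phantom{:}=\kappa\big[(\psi-\psi_0)^2-\psi_0^2\big]+\kappa z\big[z-2(\psi-\psi_0)-\psi_0\big]-\frac{\Lambda s}{2}z^2 .
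\end{align*}
Fix $\Lambda:=404\kappa/s$. Young's inequality gives
\begin{equation}\label{form}
\cS_0\le\kappa\Big[1.005\,(\psi-\psi_0)^2-\frac{\psi_0^2+z^2}{2}\Big]\le1.01\,\kappa(\psi-\psi_0)^2-cN^2,
\end{equation}
since $(\psi-\psi_0,\psi_0,z)$ is an invertible linear function of $(\phi,\psi,\psi_0)$.

Now apply Lemma \ref{lemlog} with $\zeta=x-Z$. Since $1.01\ln2<0.701$, $v\le v_*+\delta+\e_1$ and $a\ge1$, we get
\begin{equation}\label{shockcost}
1.01\,\kappa\int m(\psi-\psi_0)^2dx\le0.71\int\frac{a\psi_x^2}{v}\,dx
\end{equation}
for small $\delta_1$ and $\e_1$.

\noindent$\bullet$ (The shock: remainder) Both $v$ and $\bv$ equal $v_*+O(A+\delta+\e_1)$. Every term in which $p$ or $Q$ was expanded contains a factor $\phi$. So the replacements above change $\cS$ by $O\big((\delta+\e_1)N^2+A|\phi|N\big)$. The bracket in $\cS$ obeys the same bound up to $O(|\psi_x|N)$, because $|\dot X|\le C\e_1$ and $|\bu_x|\le C(A+\delta)$. Thus
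\[
|\cS-\cS_0|\le C(\delta+\e_1)N^2+C\big(A|\phi|+|\psi_x|\big)N\le C(\delta+\e_1)N^2+\frac C\delta\big(A^2\phi^2+\psi_x^2\big).
\]
Since $m\le C\delta^2$ and $A^2\le Cg$, we conclude that
\begin{equation}\label{rem}
\int m|\cS-\cS_0|\,dx\le C(\delta+\e_1)\,G .
\end{equation}

\noindent$\bullet$ (Conclusion) Integrate \eqref{identity} by \eqref{rule}. By \eqref{bdry}, the boundary term $sa\eta+a\psi(\pi-\tau)$ is $O(r^2+rq)$. By Lemma \ref{lemF}, $\int|a\psi F|\,dx\le C\omega\|\psi\|_{L^\infty}$. Estimates \eqref{layer}--\eqref{shockcost} use the fraction $0.27+0.71<1$ of the dissipation $\int a\psi_x^2/v\,dx$, so they leave $-cG$. This term absorbs \eqref{rem} once $\delta_1$ and $\e_1$ are small.
\end{proof}

\section{Estimate on the $H^1$-perturbation}\label{sec5}

We write $\cO$ for any function with $\|\cO\|^2\le C(G+\omega^2)$. By Section \ref{sec2},
\[
|\bU_x|+|\bU_{xx}|\le C(g+m)\le C,\qquad |m_x|\le Cm .
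\]
Hence $\psi_x$, $\phi\bU_x$, $\phi\bU_{xx}$, $\tau$, $\dot Xm$, $\dot Xm_x$ and $F$ are all $\cO$, and so are their products with functions bounded by $C$.

Let $\ell:=\ln(v/\bv)$. Direct computation gives
\begin{equation}\label{ell}
\ell_t=\tau+\frac{\dot Xm}{\bv}=\cO,\qquad \ell_x=\frac{\phi_x}{v}-\frac{\bv_x\phi}{v\bv},\qquad \pi_x=-\gamma p(v)\ell_x-\frac{\gamma\pi\bv_x}{\bv}.
\end{equation}
In particular, $\|\ell_x\|\le C$. From \eqref{ell} and \eqref{pert} we obtain
\begin{equation}\label{two}
\ell_{xt}=\tau_x+\cO,\qquad \psi_t=\tau_x+\gamma p(v)\ell_x+\cO .
\end{equation}

\subsection{Estimate for $v-\bv$}

\begin{lemma}\label{lemv}
The quantity $E_1:=\int\big(\frac12\ell_x^2-\psi\ell_x\big)dx$ satisfies
\[
\dot E_1+c\|\ell_x\|^2\le C(G+q^2+\omega^2).
\]
\end{lemma}

\begin{proof}
Subtracting the two equations in \eqref{two} removes $\tau_x$:
\[
\Big(\frac{\ell_x^2}{2}-\psi\ell_x\Big)_t+(\psi\ell_t)_x=\ell_x(\ell_{xt}-\psi_t)+\psi_x\ell_t=-\gamma p(v)\ell_x^2+\ell_x\cO+\psi_x\ell_t .
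\]
On the boundary, $\ell_t=O(q+r)$ by \eqref{ell}, \eqref{tail} and \eqref{bdry}. There we also have $\ell=-\ln(1+S/v_-)$, so $\ell_t-s\ell_x=O(r)$. Hence the boundary term in \eqref{rule} is $O(q^2+r^2)$, and Young's inequality gives the claim.

The computation is valid in the class of Proposition \ref{local}. Indeed, by \eqref{transport}, for almost every $x$ the function $t\mapsto v_x(t,x)$ is absolutely continuous and satisfies $v_t-sv_x=0$ where it meets the boundary.
\end{proof}

\subsection{Estimate for $u-\bu$}

\begin{lemma}\label{lemu}
The quantity $E_2:=\frac12\|\psi_x\|^2$ satisfies
\[
\dot E_2+c\big(\|\psi_{xx}\|^2+\|\psi_t\|^2\big)\le C\big(G+\|\ell_x\|^2+q^2+\omega^2\big).
\]
\end{lemma}

\begin{proof}
Differentiating $\tau=\psi_x/v+(\bu_x/\bv)(e^{-\ell}-1)$ gives $\tau_x=(\psi_{xx}-u_x\ell_x)/v+\cO$. Thus, by \eqref{two},
\[
\psi_t-\frac{\psi_{xx}}{v}=H:=\Big(\gamma p(v)-\frac{u_x}{v}\Big)\ell_x+\cO .
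\]
Since $|u_x|\le q+C$ and $\|\ell_x\|\le C$, we have $\|H\|^2\le C(G+\|\ell_x\|^2+q^2+\omega^2)$. Now integrate
\[
\Big(\frac{\psi_x^2}{2}\Big)_t-(\psi_x\psi_t)_x=-\frac{\psi_{xx}^2}{v}-H\psi_{xx}
\]
by \eqref{rule}. As usual, this is justified by mollifying in time at fixed $\xi$. By \eqref{bdry}, $\psi_t=s\psi_x+O(r)$ on the boundary, so the boundary term is $O(q^2+r^2)$. Young's inequality and $\|\psi_t\|\le C\|\psi_{xx}\|+\|H\|$ finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
Add a large multiple $K_1$ of the inequality in Lemma \ref{lemv} to the one in Lemma \ref{lemu}. Then absorb $q^2\le2G^{1/2}\|\psi_{xx}\|$ by Young's inequality. This gives
\[
\frac{d}{dt}(K_1E_1+E_2)+c\big(\|\ell_x\|^2+\|\psi_{xx}\|^2+\|\psi_t\|^2\big)\le C(G+\omega^2).
\]
Next add a large multiple $K_0$ of the inequality in Lemma \ref{lemL2}, and put
\[
E:=K_0E_0+K_1E_1+E_2,\qquad D:=G+\|\ell_x\|^2+\|\psi_{xx}\|^2+\|\psi_t\|^2 .
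\]
For $K_0$ large, \eqref{ell} shows that $E\asymp\|W\|_{H^1}^2$. We also have $\|\psi\|_{L^\infty}\le CD^{1/4}$ and $q\le CD^{1/2}$. Therefore
\[
\dot E+cD\le C\omega\big(D^{1/4}+D^{1/2}+\omega\big)\le\frac c2D+C\omega^{4/3}.
\]
By \eqref{ell} and the first equation in \eqref{pert}, $\|W_x\|^2+\|W_t\|^2+\|\psi_{xx}\|^2\le CD$. Integrating in time and using \eqref{omega}, we obtain \eqref{est}. \qed

\appendix

\section{Local existence}\label{app}

We recall the usual fixed point argument for Proposition \ref{local}; compare \cite{MN01}. Constants here may depend on $M$ and $U_\pm$. Let $T\le1$ and $Y:=C([0,T];H^1)\cap L^2(0,T;H^2)$. Every $f\in Y$ satisfies
\begin{equation}\label{quarter}
\|f_x\|_{L^2(0,T;L^\infty)}\le CT^{1/4}\|f\|_Y .
\end{equation}

Take $\tilde u$ with the prescribed initial and boundary values and with $\|\tilde u-u_+\|_Y\le L$. Define $v$ by integrating $v_t=\tilde u_x$ at fixed $x$. The integration starts at the time $t_x:=\max\{0,-x/s\}$, from the value $v_0(x)$ if $x\ge0$ and $v_-$ if $x<0$. Since $v_0(0)=v_-$, the function $v$ is continuous, and
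\begin{equation}\label{transport}
v_x(t,x)=\int_{t_x}^t\tilde u_{xx}(t',x)\,dt'+\begin{cases}v_0'(x),&x>0,\\ s^{-1}\tilde u_x(t_x,x),&x<0.\end{cases}
\end{equation}
By \eqref{quarter}, the affine map $\tilde u\mapsto v-v_+\in C([0,T];H^1)$ has Lipschitz constant $CT^{1/4}$. For $T$ small in terms of $L$, we also have $\|v-v_+\|_{H^1}\le C$ and $v\ge1/(2M)$.

In the variables $(t,\xi)$, now solve the linear Dirichlet problem
\[
u_t-\frac{u_{\xi\xi}}{v}=f:=-s\tilde u_\xi-p(v)_\xi-\frac{v_\xi\tilde u_\xi}{v^2},\qquad u|_{\xi=0}=u_-,\qquad u|_{t=0}=u_0 .
\]
Multiplication by $u_{\xi\xi}$ gives
\[
\|u-u_+\|_Y+\|u_t\|_{L^2(0,T;L^2)}\le C\big(\|u_0-u_+\|_{H^1}+\|f\|_{L^2(0,T;L^2)}\big),
\]
with a constant that depends only on the upper and lower bounds for $v$. Solvability follows from this estimate by the method of continuity, starting from the heat equation.

By \eqref{quarter}, the map $\tilde u\mapsto f\in L^2(0,T;L^2)$ has size and Lipschitz constant at most $C(L)T^{1/4}$. The map $\tilde u\mapsto1/v\in L^\infty$ has Lipschitz constant $CT^{1/4}$. Hence, for $L$ large and then $T$ small, $\tilde u\mapsto u$ is a contraction of the set of admissible $\tilde u$ into itself. Its fixed point solves \eqref{NS}. Any two solutions are fixed points for some $L$ on a short time interval, so uniqueness follows as well.

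\end{document}
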